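\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand\X{\mathbb{X}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\M{\mathcal{M}}
\newcommand\A{\mathcal{A}}
\newcommand\e{\varepsilon}
\newcommand\dX[2]{d_\X(#1,#2)}
\newcommand\norm[1]{\|#1\|}
\newcommand\Var{\mathrm{Var}}
\newcommand\Hom{\mathrm{H}_*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\title{Persistent Homology for Measures with Filtrations of Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The distance to a measure is an outlier-resistant substitute for the distance to a point cloud.
Buchet, Chazal, Oudot and Sheehy approximated its persistence diagram by a filtration of size linear in the number of points, within a factor that stays above $2\sqrt5$.

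We reach any factor $1+\e$ with a filtration whose size does not depend on the number of points, and we determine how large such a filtration must be.
In $\R^d$, for a mass parameter $m\le 1/2$, the optimal worst-case size is $\Theta(\e^{-d/2}/m)$.
In a metric space with the good cover property, for a measure whose support has doubling dimension $d\ge2$, it is $\exp(\e^{-d+o(1)})/m$ for any bounded range of homological degrees.

\section{Introduction}

The distance $d_{\mu,m}$ to a probability measure $\mu$ was introduced by Chazal, Cohen-Steiner and M\'erigot~\cite{CCM}.
When $\mu$ is uniform on $n$ points and $k=mn$ is an integer, it is the root mean square distance to the $k$ nearest points.
Its persistence diagram is stable under Wasserstein perturbations of $\mu$, but the exact description of its sublevel sets goes through the order-$k$ Voronoi diagram and is very large.

Buchet, Chazal, Oudot and Sheehy~\cite{BCOS} replace $d_{\mu,m}$ by a power distance centered at the data, pass to a weighted Rips filtration, and sparsify it.
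Suppose that the $n$ points have bounded doubling dimension and lie in a triangulable space with the good cover property.
Their Theorems~5.7 and~6.1 then give a filtration with $O(n)$ simplices in each dimension whose diagram is correct up to a factor arbitrarily close to $2\sqrt5$.
The loss comes from the first two steps, so it cannot be reduced by sparsifying less.
The witnessed $k$-distance of Guibas, M\'erigot and Morozov~\cite{GMM} also loses a constant factor.

In this paper we remove this loss and find the cost of doing so.
A filtered simplicial complex is an \emph{$\e$-approximation} of $d_{\mu,m}$ if the two persistence diagrams are at log-bottleneck distance at most $\e$, that is, if they agree up to a factor $e^\e$.
All measures have compact support, and no bound depends on its diameter or spread.

\paragraph{Contributions:}
\begin{enumerate}
\item \textbf{The optimal size in Euclidean space, for all $m$ and $\e$.}
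Every probability measure on $\R^d$ has an $\e$-approximation with
\[
O\Big(1+\frac1m\Big(\frac{1-m}{\e}\Big)^{d/2}\Big)
\]
simplices in total, and some measures require this many (Theorem~\ref{tEuclid}).
For $n$ points the bound is $O(\e^{-d/2}n/k)$.
It is attained by point clouds when $\max(3,\e^{-1/2})\le k\le n/2$ (Corollary~\ref{cCloud}).
\item \textbf{Arbitrary precision in the metric setting of~\cite{BCOS}.}
If the space has the good cover property and the support of $\mu$ has doubling dimension $d$, then size $m^{-1}\exp(O(\e^{-d}\log^2(2/\e)))$ suffices for any bounded range of homological degrees (Theorem~\ref{tMetric}).
For fixed $\e$ this is $O(n/k)$.
\item \textbf{A lower bound with the same exponent.}
In this generality $m^{-1}\exp(\Omega(\e^{-d}))$ vertices are sometimes needed, already for homology in degree $0$ (Theorem~\ref{tMetricLower}).
\end{enumerate}
Both lower bounds count long bars in the diagram, so they apply to every method of approximation.

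\paragraph{Overview of the paper}
Section~\ref{sScales} shows that, apart from $O(1/m)$ locations and scales, $d_{\mu,m}$ behaves like the distance to a single point.
The proof combines the quorum clustering of Carmi et al.~\cite{Carmi} with the greedy permutations and charging arguments of sparse filtrations~\cite{SheehyRips,CJS,BCOS}.
Har-Peled and Kumar~\cite{HK} used quorum clustering to answer pointwise $(1+\e)$-approximate queries for $d_{\mu,m}$ in $\R^d$ in space roughly proportional to $n/k$.
They do not construct a filtration.

In Section~\ref{sSmooth} we replace $d_{\mu,m}^2$ by a function with the same diagram and a Lipschitz gradient.
This is what allows a grid of relative step $\sqrt\e$ in place of $\e$.
The smoothing itself is classical: it is a Lasry--Lions regularization~\cite{LL}, and its level sets are Edelsbrunner's skin surfaces~\cite{Skin}.

Section~\ref{sEuclid} treats $\R^d$.
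Earlier work on small representations of $d_{\mu,m}$ there counts the sites of an approximating power distance.
Br\'echeteau and Levrard~\cite{BL} give upper bounds in a statistical setting, and M\'erigot~\cite{Merigot} gives lower bounds for additive error.
The latter concern the function and do not bound the size of its diagram.
For $k=1$ our construction approximates the \v Cech filtration with $O(\e^{-d/2}n)$ simplices.
Approximations of linear size are known in that case~\cite{CJS,CKR,SheehyDel}, but to our knowledge the exponent $d/2$ is new there too.

Section~\ref{sMetric} treats metric spaces.
The closest results are the $(1+\e)$-approximations of the multicover and subdivision-Rips bifiltrations by Buchet, Dornelas and Kerber~\cite{BDK}, Lesnick and McCabe~\cite{LM}, and Alonso~\cite{Alonso}, the last of which has size $O(n)$.
A slice of the multicover bifiltration describes the distance to the $k$th nearest point, which is a different function from $d_{\mu,m}$.
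Kolbe and Mayr~\cite{KM} obtain sizes independent of $n$ for these bifiltrations, with additive error and bounded diameter.
McCabe~\cite{McCabe} proves lower bounds for approximate Rips filtrations when the doubling dimension is unbounded, whereas it is fixed in ours.

\section{Background}

We write $B(x,r)$ and $\bar B(x,r)$ for the open and closed balls of a metric space $\X$.
Throughout, $\mu$ is a probability measure on $\X$ with compact support $S$, and $m,\e\in\,]0,1]$.
Constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ depend only on $d$.

\paragraph{Distance to a measure\\}
Let $\M$ be the set of probability measures $\nu$ with $m\nu\le\mu$.
It is convex and weakly compact.
Write $\norm{g}_\nu$ for the norm of $g$ in $L^2(\nu)$ and abbreviate $d_{\mu,m}$ to $f$.
By~\cite[Proposition~3.2]{BCOS},
\begin{equation}\label{eDef}
f(x)=\min_{\nu\in\M}\norm{\dX{x}{\cdot}}_\nu .
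\end{equation}
A minimizer is called \emph{optimal at $x$}.
One is obtained by taking mass from $\mu/m$ in order of increasing distance to $x$.
The function $f$ is $1$-Lipschitz and $\dX{x}{S}\le f(x)$.
Markov's inequality gives $\mu(\bar B(x,2f(x)))\ge 3m/4$.

\paragraph{Doubling dimension\\}
The set $S$ has \emph{doubling dimension} at most $d$ if each of its balls is covered by $2^d$ of its balls of half the radius.
We assume $d\ge1$ and use only the following consequence.
\begin{quote}
\emph{Packing.} For $R\ge r$, an $r$-separated subset of $S$ of diameter at most $R$ has at most $(8R/r)^d$ points.
\end{quote}
By a volume comparison, the same bound holds for all subsets of $\R^d$.

\paragraph{Persistence\\}
Homology is singular, with coefficients in a field.
A \emph{filtered complex} is a finite simplicial complex with a monotone function from its simplices to $[0,\infty[$, and its \emph{size} is its number of simplices.
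The log-bottleneck distance is the bottleneck distance after taking logarithms of both coordinates, with $\ln0=-\infty$.
We use the stability theorem~\cite{CSGO} in the following form: if two $q$-tame persistence modules indexed by $t>0$ are interleaved by maps from index $t$ to index $\kappa t$, then their diagrams are at log-bottleneck distance at most $\ln\kappa$.
We call this a \emph{$\kappa$-interleaving}.
Open and closed sublevel sets give the same diagram.
The modules considered below are $q$-tame, because our proofs $\kappa$-interleave them with modules of finite complexes for every $\kappa>1$.

\paragraph{Nerves\\}
A finite family of open sets is a \emph{good cover} of its union if the intersection of every nonempty subfamily is empty or contractible.
The Persistent Nerve Lemma~\cite{CO} states that, if the sets grow with a parameter and always form a good cover, then the nerves and the unions have isomorphic persistence modules.
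Since sets may start out empty, this includes the passage from a subfamily to a family.
The space $\X$ has the \emph{good cover property} if every finite family of open balls is a good cover.
Convex subsets of normed spaces have this property.

\section{Active and Quiet Scales}\label{sScales}

This section applies to any $\X$ in which $S$ satisfies the packing bound.
It depends on two parameters $K\ge16$ and $\rho\in\,]1,2]$.
A \emph{scale} is an integer power of $\rho$.
Put $\theta=mK^{-4}(4K^2)^{-d}$.

\begin{lemma}\label{lCenters}
There is a set $C\subseteq S$ of at most $1/\theta$ points such that $\dX{y}{C}\le2r$ whenever $y\in S$ and $\mu(\bar B(y,r))\ge\theta$.
Moreover, $\dX{x}{C}\le7f(x)$ for all $x\in\X$.
\end{lemma}

\begin{proof}
Start with $\mu$ and repeat the following step while the remaining mass is at least $\theta$.
Choose a closed ball of smallest radius, possibly $0$, that is centered in $S$ and has remaining mass at least $\theta$.
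It exists by compactness.
Add its center to $C$ and remove mass $\theta$ from it.
There are at most $1/\theta$ steps.

If $\mu(\bar B(y,r))\ge\theta$, then some step removes mass from $\bar B(y,r)$.
At the first such step $\bar B(y,r)$ is a candidate.
So the chosen ball has radius at most $r$ and meets $\bar B(y,r)$, which proves the first claim.
For the second, take $y\in S$ with $\dX{x}{y}\le f(x)$.
The ball $\bar B(y,3f(x))$ contains $\bar B(x,2f(x))$ and so has mass at least $\theta$.
\end{proof}

We call the points of $C$ \emph{centers}.
Order them greedily, so that each is farthest from its predecessors.
Let $\lambda_c$ be the distance from $c$ to its predecessors, with $\lambda_c=\infty$ for the first center, and let $C_s=\{c\in C\mid\lambda_c>s\}$.
Distinct points of $C_s$ are more than $s$ apart, and every center is within $s$ of $C_s$.
In particular,
\begin{equation}\label{eCover}
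\dX{x}{C_s}\le7f(x)+s\qquad\text{for all }x\in\X .
\end{equation}

\begin{definition}
Let $c$ be a center and $s$ a scale.
The pair $(c,s)$ is \emph{present} if $c\in C_s$ and $f(c)\le20s$.
A present pair is \emph{quiet} if $f(c)\le s/K$ and no center $c'$ satisfies $s/K<\dX{c}{c'}\le Ks$.
Otherwise it is \emph{active}.
A \emph{run} is a maximal sequence of quiet pairs with the same center and consecutive scales.
\end{definition}

\begin{lemma}\label{lCount}
The number of active pairs and the number of runs are at most $K^{O(1)}/(m\ln\rho)$.
\end{lemma}

\begin{proof}
We have $|C|\le K^{O(1)}/m$.
Each center $c$ has at most $1+\log_\rho(20K)$ scales with $s/K<f(c)\le20s$.

For any other active pair $(c,s)$ there is a center $c'$ with $s/K<\dX{c}{c'}\le Ks$.
Choose $c''\in C_{s/K}$ within $s/K$ of $c'$.
Then $c''\ne c$ and $\dX{c}{c''}\le(K+1)s$.
The later point $p$ among $c$ and $c''$ in the greedy order satisfies $s/K<\lambda_p\le(K+1)s$ and $\dX{c}{p}\le(K+1)s$.
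Charge $(c,s)$ to $p$.
A given $p$ is charged at no more than $1+\log_\rho(K^2+K)$ scales.
By packing, it is charged by at most $(16(K+1))^d$ points of $C_s$ at each of them.

If $(c,s)$ is quiet, then $(c,s/\rho)$ is present.
So every run that has a smallest scale is preceded by an active pair, and each center has at most one other run.
\end{proof}

Note that $c$ has a run without a smallest scale exactly when $f(c)=0$.
The next lemma shows that, around a quiet pair, optimal measures concentrate at the center.

\begin{lemma}\label{lQuiet}
Let $(c,s)$ be quiet, let $a=\dX{x}{c}\le Ks/16$, and let $\nu$ be optimal at $x$. Then
\[
\norm{\dX{c}{\cdot}}_\nu^2\le 60\,s(a+s)/K .
\]
\end{lemma}

\begin{proof}
Rescale so that $s=1$.
Split $S$ into an inner, a middle and a far part, on which the distance to $c$ lies in $[0,4/K]$, $]4/K,K/4]$ and $]K/4,\infty[$ respectively.

By packing, the middle part is covered by $(4K^2)^d$ closed balls of radius $1/K$ centered in it.
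Each has $\mu$-mass less than $\theta$, since otherwise Lemma~\ref{lCenters} gives a center whose distance to $c$ lies in $]1/K,K]$.
Hence the middle part has $\nu$-mass at most $K^{-4}$.

Let $\phi$ be the $\nu$-mass of the far part, and let $F$ be the integral of $\dX{x}{y}^2\,d\nu(y)$ over it.
There we have $\dX{x}{y}\ge\dX{c}{y}/2\ge K/8$, so $a^2\phi\le64a^2F/K^2\le F/4$.
On the inner part $\dX{x}{y}^2\ge a^2-8a/K$.
Therefore
\[
(1-K^{-4}-\phi)a^2-8a/K+F\le f(x)^2\le(a+1/K)^2 .
\]
This gives $\frac34F\le10a/K+2/K^2$, so $F\le14(a+1)/K$.
Adding the three parts,
\[
\norm{\dX{c}{\cdot}}_\nu^2\le 16/K^2+1/(16K^2)+4F\le60(a+1)/K.\qedhere
\]
\end{proof}

\section{Smoothing the Distance to a Measure}\label{sSmooth}

Let $\X=\R^d$, with Euclidean norm $|\cdot|$.
For $\nu\in\M$, let $b_\nu$ be its barycenter and let $\Var(\nu)=\int|y-b_\nu|^2d\nu(y)$.
Then $f(x)^2=\min_{\nu\in\M}\big(\Var(\nu)+|x-b_\nu|^2\big)$.
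We double the second term and define
\begin{equation}\label{eSkin}
h(z)=\min_{\nu\in\M}\big(\Var(\nu)+2|z-b_\nu|^2\big)=\min_{\nu\in\M}\Big(\int|z-y|^2d\nu(y)+|z-b_\nu|^2\Big).
\end{equation}
Clearly $f^2\le h\le2f^2$.

\begin{proposition}\label{pSame}
For every $\kappa>1$, the persistence modules of the sublevel sets of $f^2$ and of $h$ are $\kappa$-interleaved.
\end{proposition}

We first establish the regularity of $h$.
If $\nu$ is optimal at $x$ and $\nu'$ is optimal at $x'$, then adding the two optimality inequalities gives
\begin{equation}\label{eMono}
\langle x-x',\,b_\nu-b_{\nu'}\rangle\ge0 .
\end{equation}

\begin{lemma}\label{lSmooth}
All minimizers $\nu$ in~\eqref{eSkin} have the same barycenter $b=b(z)$, and they are optimal at $x=2z-b$.
The map $z\mapsto b(z)$ is $2$-Lipschitz, and $|z-b|\le f(z)$.
Furthermore $h(z)=f(x)^2-2|z-b|^2$, $\nabla h(z)=4(z-b)$, and for all $z'$,
\begin{equation}\label{eTaylor}
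\big|h(z')-h(z)-\langle\nabla h(z),z'-z\rangle\big|\le2|z'-z|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ be a minimizer, $b=b_\nu$ and $x=2z-b$.
Differentiating the last expression in~\eqref{eSkin} along the segment from $\nu$ to any $\nu'\in\M$ gives
\[
0\le\int\big(|z-y|^2-2\langle z-b,y\rangle\big)\,d(\nu'-\nu)(y)=\int|x-y|^2\,d(\nu'-\nu)(y).
\]
So $\nu$ is optimal at $x$, and $f(x)^2=\Var(\nu)+4|z-b|^2=h(z)+2|z-b|^2$.
Also $2|z-b|^2\le h(z)\le2f(z)^2$.

Let $b'$ be the barycenter of a minimizer for $z'$.
Then~\eqref{eMono} reads $|b-b'|^2\le2\langle z-z',b-b'\rangle$, which proves both uniqueness and the Lipschitz bound.
Since $|x-b'|^2\le2|x-z'|^2+2|z'-b'|^2$, we have
\[
f(x)^2-2|x-z'|^2\le h(z')\le\Var(\nu)+2|z'-b|^2 .
\]
The two outer expressions equal $h(z)+4\langle z-b,z'-z\rangle\mp2|z'-z|^2$.
This proves the formula for $\nabla h$ and~\eqref{eTaylor}.
\end{proof}

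\begin{proof}[Proof of Proposition~\ref{pSame}]
The vector field $v(z)=b(z)-z$ is Lipschitz, so it has a global flow $\Phi_\tau$.
Along this flow $h$ has derivative $-4|v|^2$.

We claim that $f$ does not increase along the flow either.
Let $\nu'$ be optimal at $z$, with barycenter $b'$.
Apply~\eqref{eMono} to the points $2z-b(z)=z-v$ and $z$.
We get $\langle v,b(z)-b'\rangle\le0$, and hence $\langle v,z-b'\rangle\le-|v|^2\le0$.
The function $\Var(\nu')+|\cdot-b'|^2$ bounds $f^2$ from above and equals it at $z$.
So the upper right derivative of $f^2$ along the flow is nonpositive, which proves the claim.

By Lemma~\ref{lSmooth} and the Lipschitz property of $f$,
\[
h(z)\le(f(z)+|v|)^2-2|v|^2\le f(z)^2+2f(z)|v| .
\]
Fix $T>0$ and start from a point with $f^2<t$, so that $h<2t$.
As $h\ge0$, there is a time in $[0,T]$ at which $|v|^2\le t/(2T)$.
From that time on $h<\kappa t$, where $\kappa=1+\sqrt{2/T}$.
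Thus $\Phi_T$ maps $\{f^2<t\}$ into $\{h<\kappa t\}$.
In the other direction, $\{h<t\}\subseteq\{f^2<t\}$.
The flow preserves the sublevel sets of both functions, so it provides homotopies from both compositions to the inclusions.
\end{proof}

\section{The Euclidean Filtration}\label{sEuclid}

Let $N_d(m,\e)$ be the smallest $N$ such that, for every compactly supported probability measure $\mu$ on $\R^d$, the function $d_{\mu,m}$ has an $\e$-approximation of size at most $N$, valid in all homological degrees.

\begin{theorem}\label{tEuclid}
For every $d\ge1$ and all $m,\e\in\,]0,1]$,
\[
N_d(m,\e)=\Theta\Big(1+\frac1m\Big(\frac{1-m}{\e}\Big)^{d/2}\Big).
\]
\end{theorem}

The complex is the nerve of a family of open boxes.
Small boxes carry affine approximations of $h$.
Each run, however many scales it spans, is covered by at most $2d$ large boxes.
We use Section~\ref{sScales} with $\rho=2$ and $K=2000d$, so there are $O(1/m)$ active pairs and runs.

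\subsection{Necks}

The \emph{shell} of a quiet pair $(c,s)$ is the set $\{z\mid s\le|z-c|_\infty<2s\}$.

\begin{lemma}\label{lShell}
If $z$ is in the shell of a quiet pair $(c,s)$, then $\langle\nabla h(z),z-c\rangle>0$ and $s/2\le f(z)\le3\sqrt d\,s$.
The shells of distinct quiet pairs are disjoint.
\end{lemma}

\begin{proof}
We have $s\le|z-c|\le2\sqrt d\,s$, so $f(z)\le3\sqrt d\,s$.
The point $x=2z-b(z)$ is within $f(z)$ of $z$, and hence within $5\sqrt d\,s$ of $c$.
By Lemma~\ref{lSmooth}, $b(z)$ is the barycenter of a measure that is optimal at $x$.
So Lemma~\ref{lQuiet} gives $|b(z)-c|^2\le60(5\sqrt d+1)s^2/K\le s^2/4$.
It follows that $\langle z-b(z),z-c\rangle>0$ and that $f(z)\ge|z-b(z)|\ge s/2$.

Shells with the same center are disjoint.
Suppose that $z$ is also in the shell of $(c',s')$, with $c'\ne c$ and $s\le s'$.
The bounds on $f(z)$ give $s'\le6\sqrt d\,s$, so $|c-c'|\le14ds$.
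Both centers are in $C_s$, so $|c-c'|>s$.
This contradicts the quietness of $(c,s)$.
\end{proof}

Consider a run with center $c$.
Let $r\ge0$ be the infimum of its scales and let $R\le\infty$ be twice their supremum.
Its \emph{neck} $A$ and the \emph{time} $t_A$ of the neck are
\[
A=\begin{cases}\{z\mid r<|z-c|_\infty<R\}&\text{if }r>0,\\ \{z\mid |z-c|_\infty<R\}&\text{if }r=0,\end{cases}
\qquad\qquad t_A=8dr^2 .
\]
Every point of $A$ lies in a shell of the run, except for the point $c$ when $r=0$.
In that case $f(c)=0$, so $c$ lies in no shell at all.
Hence the necks are disjoint open sets.
We now show that a whole neck can be inserted at once. For $t>0$ let
\[
V_t=\{h<t\}\cup\bigcup_{A:\,t_A<t}A .
\]

\begin{lemma}\label{lFill}
The inclusion $\{h<t\}\subseteq V_t$ induces an isomorphism in homology.
\end{lemma}

\begin{proof}
By excision, $\Hom(V_t,\{h<t\})$ is the direct sum of the groups $\Hom(A,A\cap\{h<t\})$ over the necks with $t_A<t$.
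By Lemma~\ref{lShell}, $h$ increases in $A$ along the rays from $c$.
If $r=0$, then $h(c)=0$, and both $A$ and $A\cap\{h<t\}$ are star-shaped about $c$.
If $r>0$, then on the surface $|z-c|_\infty=r$ we have $h\le2(f(c)+\sqrt d\,r)^2\le t_A<t$.
So $A\cap\{h<t\}$ contains the surface $|z-c|_\infty=r'$ for some $r'$ slightly larger than $r$, and it meets each ray from $c$ in an interval.
Both sets deformation retract radially onto this surface.
In both cases the relative homology vanishes.
\end{proof}

Let $J=\lceil\log_2(8d)\rceil$.
A present pair $(c,s)$ is \emph{marked} if $(c,2^is)$ fails to be quiet for some integer $|i|\le J$.
A marked pair is either active or among the first or last $J$ pairs of a run, so there are $O(1/m)$ of them.

\begin{lemma}\label{lMarked}
For every $z\in\R^d$, either $z$ lies in a neck $A$ with $t_A\le h(z)$, or there is a marked pair $(c,s)$ with $s\le f(z)<2s$ and $|z-c|<15s$.
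\end{lemma}

\begin{proof}
If $f(z)=0$, then $z$ is a center by Lemma~\ref{lCenters}, and it lies in a neck with $r=0$.
Otherwise let $s$ be the scale with $s\le f(z)<2s$.
By~\eqref{eCover} there is $c\in C_s$ with $|z-c|<15s$.
Then $f(c)<17s$, so $(c,s)$ is present.
If it is not marked, it belongs to a run with $r\le s/(8d)$ and $R\ge16s$.
Moreover $|z-c|\ge f(z)-f(c)\ge s/2$, so $|z-c|_\infty>r$.
Thus $z$ is in the neck $A$ of this run, and $t_A\le s^2\le h(z)$.
\end{proof}

\subsection{The upper bound}

Let $\delta=\sqrt\e/(10\sqrt d)$.
We use two kinds of open boxes $Q$, each equipped with an affine function $\ell_Q$.
\begin{itemize}
\item \emph{Grid boxes.}
For each marked pair $(c,s)$ and each $v\in\delta s\Z^d$ with $|v-c|\le16s$ and $s/2\le f(v)\le3s$, take
\[
Q=\{z\mid|z-v|_\infty<\delta s\},\qquad \ell_Q(z)=h(v)+\langle\nabla h(v),z-v\rangle .
\]
A box that arises several times is kept once.
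\item \emph{Neck boxes.}
A neck $A$ with $r>0$ is the union of the $2d$ boxes $\{z\mid|z-c|_\infty<R,\ \pm(z_i-c_i)>r\}$, and a neck with $r=0$ is itself a box.
Take these boxes, with $\ell_Q=t_A$.
\end{itemize}
Let $T$ be the nerve of all these boxes.
The filtration value of a simplex $\sigma$ is the square root of
\[
\inf\Big\{\max_{Q\in\sigma}\ell_Q(z)\ \Big|\ z\in\bigcap_{Q\in\sigma}Q\Big\}.
\]

\begin{proposition}\label{pUpper}
The filtered complex $T$ is an $\e$-approximation of $f$ of size $O(\e^{-d/2}/m)$.
\end{proposition}

\begin{proof}
On a grid box of scale $s$ we have $|z-v|\le\sqrt\e\,s/10$.
So $0.4s\le f\le3.1s$ there, and~\eqref{eTaylor} gives
\begin{equation}\label{eAffine}
|\ell_Q-h|\le\e s^2/50\le\e h/8 .
\end{equation}
Let $U_t$ be the union of the open convex sets $\{z\in Q\mid\ell_Q(z)<t\}$.
Their nerve consists of the simplices of $T$ with value less than $\sqrt t$.
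By~\eqref{eAffine}, $U_t\subseteq V_{e^\e t}$.
By Lemma~\ref{lMarked}, every point $z$ lies in a grid box or in a neck with $t_A\le h(z)$, so $V_t\subseteq U_{e^\e t}$.
Now apply the Persistent Nerve Lemma, Lemma~\ref{lFill} and Proposition~\ref{pSame}.
After taking square roots, the log-bottleneck distance is at most $\e/2$.

Each marked pair contributes $O(\delta^{-d})$ grid boxes, for a total of $O(\e^{-d/2}/m)$.
Fix a grid box $Q$ of scale $s$.
A grid box that meets $Q$ has scale between $s/8$ and $8s$, by the bounds on $f$, so there are $O(1)$ of them.
If $Q$ meets the shell of a quiet pair $(c',s')$, then $s'=\Theta(s)$ by Lemma~\ref{lShell}, and $c'\in C_{s'}$ is within $O(s)$ of $Q$.
By packing there are $O(1)$ such pairs, so $Q$ meets $O(1)$ necks.
Hence $Q$ belongs to $O(1)$ simplices.
Finally, the necks are disjoint, so each accounts for at most $2^{2d}$ simplices made of neck boxes only.
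\end{proof}

This proves the upper bound of Theorem~\ref{tEuclid} for $m\le144/145$.
For larger $m$ the topology is confined to one small cube.

\begin{proposition}
If $\eta=1/m-1\le1/144$, then $f$ has an $\e$-approximation of size $O(1+(\eta/\e)^{d/2})$.
\end{proposition}

\begin{proof}
Let $c$ minimize $f$, let $w=f(c)$, and let $\nu_0$ be optimal at $c$.
The barycenter of $\nu_0$ is $c$, since otherwise $f$ would be smaller at that barycenter.
Let $\nu$ be a minimizer in~\eqref{eSkin} for a point $z$.
Since $\nu,\nu_0\le\mu/m$, the positive and negative parts of $\nu-\nu_0$ have mass at most $\eta$.
They are bounded by $\nu$ and $\nu_0$ respectively.
The Cauchy--Schwarz inequality applied to $b(z)-c=\int(y-c)\,d(\nu-\nu_0)(y)$ gives
\[
|b(z)-c|\le\sqrt\eta\,\big(|z-c|+\sqrt{h(z)}+w\big)\le3\sqrt\eta\,(|z-c|+w).
\]
Put $r=12\sqrt\eta\,w$.
If $|z-c|\ge r$, then $|b(z)-c|\le|z-c|/2$.
So $h$ increases along the rays from $c$ outside the cube $D=\{z\mid|z-c|_\infty\le r\}$, and $\{h<t\}$ deformation retracts onto $\{h<t\}\cap D$.

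If $r=0$, one vertex suffices.
Otherwise use the sets $Q\cap D$, where $Q$ ranges over the boxes $\{|z-v|_\infty<\delta w\}$ with $v\in\delta w\Z^d$ that meet $D$, and define $\ell_Q$ as for grid boxes.
There are $O(1+(\eta/\e)^{d/2})$ of them, and each meets $O(1)$ others.
Since $h\ge w^2$, the bound~\eqref{eAffine} holds with $s=w$, and we conclude as before.
\end{proof}

\begin{remark}
For a point cloud the construction is explicit.
The scale of an active pair is within a constant factor of a value $f(c)$ or of a distance between two centers.
The numbers $h(v)$ and $b(v)$ come from the convex quadratic program~\eqref{eSkin}, and each filtration value comes from a linear program of constant size.
\end{remark}

\subsection{Tightness}

We build a small configuration with many deep local minima and then copy it.
If $\mu_0$ is a measure of total mass at least $m$, we write $f_0$ for the function defined by~\eqref{eDef} with $\mu_0$ in place of $\mu$.

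\begin{lemma}\label{lCopies}
Let $\X$ be a convex subset of a normed space that is invariant under the translations along some line.
Let $\mu_0$ be finitely supported, with total mass $M\in[m,1]$.
Suppose that, for some $t>0$, the set $\{f_0\le t\}$ meets at least $n_0$ components of $\{f_0\le e^{3\e}t\}$.
Let $\mu$ consist of $\lfloor1/M\rfloor$ translates of $\mu_0$ and one atom carrying any remaining mass, all sufficiently far apart.
Then every $\e$-approximation of $d_{\mu,m}$ in degree $0$ has at least $n_0/(2M)$ vertices.
\end{lemma}

\begin{proof}
The set $\{f_0\le e^{3\e}t\}$ lies within distance $e^{3\e}t$ of the support of $\mu_0$.
Within twice that distance of each copy, $f$ agrees with the corresponding translate of $f_0$.
So the map $\mathrm H_0(\{f\le t\})\to\mathrm H_0(\{f\le e^{3\e}t\})$ has rank at least $n_0\lfloor1/M\rfloor\ge n_0/(2M)$.
The diagram of $f$ therefore has that many bars of logarithmic length at least $3\e$.
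None of them can be matched to the diagonal, and a filtered complex has no more bars in degree $0$ than vertices.
\end{proof}

The next lemma shows that $dL+2$ atoms can simulate a grid of $(L+1)^d$ points.

\begin{lemma}\label{lGrid}
Let $0<\beta\le1/3$, let $\sigma>0$, and let $L\ge1$ be an integer with $dL\sigma\le\beta$.
Put $v_j=\big(\frac{1+\sigma}{1-\sigma}\big)^j$ and $G=\{v_0,\dots,v_L\}^d$.
Let $\mu_0$ have
\begin{itemize}
\item mass $\beta m$ at the origin,
\item mass $(1-\beta)m$ at $p=(1,\dots,1)/(1-\beta)$,
\item mass $\sigma m$ at $y_{ij}=(v_{j-1}+v_j)e_i$ for $1\le i\le d$ and $1\le j\le L$,
\end{itemize}
where $e_1,\dots,e_d$ is the standard basis. Then for all $x\in[3/4,\infty[^d$,
\[
f_0(x)^2=\frac{d\beta}{1-\beta}+\min_{g\in G}|x-g|^2 .
\]
\end{lemma}

\begin{proof}
For such $x$ we have $|x-p|\le|x|$.
So an optimal measure takes all of $p$ and all the atoms $y_{ij}$ that are closer to $x$ than the origin is.
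These have normalized mass between $1-\beta$ and $1$, and the origin supplies the rest. Hence
\[
f_0(x)^2=|x|^2+(1-\beta)\big(|x-p|^2-|x|^2\big)+\sigma\sum_{i,j}\min\big(0,|x-y_{ij}|^2-|x|^2\big).
\]
The first two terms add up to $d\beta/(1-\beta)+\sum_i(x_i-v_0)^2$.
Since $\sigma(v_{j-1}+v_j)=v_j-v_{j-1}$, we have
\[
\sigma\big(|x-y_{ij}|^2-|x|^2\big)=(x_i-v_j)^2-(x_i-v_{j-1})^2 .
\]
For fixed $i$, this difference is negative on an initial segment of the indices $j$.
So the sum telescopes, and coordinate $i$ contributes $\min_j(x_i-v_j)^2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{tEuclid}]
Lemma~\ref{lCopies} applied to one atom of mass $m$ gives $N_d(m,\e)\ge1/(2m)$.
This settles the case $m=1$.
For $m<1$ take
\[
\beta=(1-m)/3,\qquad\sigma=\sqrt{72d\beta\e},\qquad L=\lfloor\beta/(d\sigma)\rfloor .
\]
If $L=0$, then $(1-m)/\e=O(1)$ and the first bound suffices.
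Otherwise $\e\le1/216$, and we use the measure of Lemma~\ref{lGrid}.
Its total mass is at most $(1+\beta)m\le1$.

Let $t^2=d\beta/(1-\beta)\le3d\beta/2$, so that $f_0=t$ on $G$.
Points of $G$ are at least $2\sigma$ apart.
The closed balls of radius $\sigma/2\le1/6$ around them lie in the interior of $[3/4,\infty[^d$.
By Lemma~\ref{lGrid} these balls are distinct components of $\{f_0^2\le t^2+\sigma^2/4\}$.
Moreover $t^2+\sigma^2/4\ge(1+12\e)t^2\ge e^{6\e}t^2$.
So Lemma~\ref{lCopies} applies with
\[
n_0=(L+1)^d\ge\Big(\frac{\beta}{d\sigma}\Big)^d=\Big(\frac{1-m}{216d^3\e}\Big)^{d/2}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cCloud}
Let $k$ be an integer with $\max(3,\e^{-1/2})\le k\le n/2$, and let $m=k/n$.
For uniform measures on $n$ points of $\R^d$, the worst-case size of a smallest $\e$-approximation is $\Theta(\e^{-d/2}n/k)$.
\end{corollary}

\begin{proof}
Repeat the proof above with $\beta=\lfloor k/3\rfloor/k\in[1/5,1/3]$, and with $\sigma$ the least multiple of $1/k$ that is at least $\sqrt{72d\beta\e}$.
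Then $\sigma=O(\sqrt\e)$ and all masses are multiples of $1/n$.
Split each atom into distinct nearby points of mass $1/n$.
This changes $f$ by an arbitrarily small amount in the uniform norm, so the bars we counted keep a logarithmic length greater than $2\e$.
\end{proof}

\section{Measures with Doubling Support}\label{sMetric}

We now make no assumption on the dimension of the ambient space.

\begin{theorem}\label{tMetric}
Let $\X$ be a metric space with the good cover property, and let the support of $\mu$ be compact with doubling dimension at most $d$.
For every integer $q\ge0$, the function $d_{\mu,m}$ has an $\e$-approximation in degrees $0,\dots,q$ of size at most
\[
\frac1m\exp\Big(O\big((q+1)\,\e^{-d}\log^2(2/\e)\big)\Big).
\]
\end{theorem}

We may assume that $\e\le1/2$.
We use Section~\ref{sScales} with $\rho=e^\e$ and $K=10^4/\e^2$, so there are $\e^{-O(1)}/m$ active pairs and runs.

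\subsection{Cells}

To each present pair we attach a family of \emph{cells}, each of which is a finite intersection of open balls.

\begin{lemma}\label{lCells}
Each present pair $(c,s)$ has a family of at most $\Gamma=\exp(O(\e^{-d}\log^2(2/\e)))$ cells that are contained in $B(c,9s)\cap\{f<\rho s\}$ and that cover $B(c,8s)\cap\{f<s\}$.
For a quiet pair, the single cell $B(c,(1+\e/2)s)$ suffices.
\end{lemma}

\begin{proof}
Let $x\in B(c,8s)$ with $f(x)<s$, and let $\nu$ be optimal at $x$.

Suppose first that $(c,s)$ is quiet.
Lemma~\ref{lQuiet} gives $\norm{\dX{c}{\cdot}}_\nu\le s\sqrt{540/K}\le\e s/4$.
So $\dX{x}{c}\le f(x)+\e s/4$, and $x$ is in the stated ball.
On this ball $f<(1+\e/2+1/K)s\le\rho s$.

For an active pair put $\gamma=\e/200$.
For $0\le i\le\lceil\log_2(1/\gamma)\rceil$, take a maximal $\gamma2^{i-1}s$-separated subset of $S\cap\bar B(c,2^is)$.
Let $Y$ be the union of these sets and $\{c\}$.
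Then $|Y|=O(\gamma^{-d}\log(1/\gamma))$, and
\[
\dX{y}{Y}\le\gamma\,(s+\dX{c}{y})\qquad\text{for all }y\in S\cap\bar B(c,s/\gamma).
\]
Consider all vectors $r=(r_p)_{p\in Y}$ of positive multiples of $\gamma s$ such that $|r_p-\dX{c}{p}|\le9s$.
There are at most $(1+18/\gamma)^{|Y|}$ of them.
For each, put
\[
Z_r=\bigcap_{p\in Y}B(p,r_p),\qquad R_r(y)=\min_{p\in Y}\big(r_p+\dX{p}{y}\big).
\]
Keep $Z_r$ as a cell if it is nonempty and $\norm{R_r}_{\nu'}<\rho s$ for some $\nu'\in\M$.
Every point of $Z_r$ is within $R_r(y)$ of $y$, so a cell is contained in $\{f<\rho s\}$.
It is contained in $B(c,9s)$ because $c\in Y$.

It remains to cover $x$.
Let $r_p$ be the least multiple of $\gamma s$ that exceeds $\dX{x}{p}$, so that $x\in Z_r$.
If $y\in S$ and $\dX{c}{y}\le s/\gamma$, then the nearest point of $Y$ gives $R_r(y)\le\dX{x}{y}+3\gamma s+2\gamma\dX{c}{y}$.
If $\dX{c}{y}>s/\gamma$, then the point $c$ gives $R_r(y)\le\dX{x}{y}+17s\le\dX{x}{y}+17\gamma\dX{c}{y}$.
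Since $\norm{\dX{c}{\cdot}}_\nu<9s$, Minkowski's inequality yields
\[
\norm{R_r}_\nu<s+3\gamma s+153\gamma s\le\rho s.
\]
So $Z_r$ is kept.
\end{proof}

\subsection{The filtration}

We join the nerves at consecutive scales into a mapping telescope, and then shorten the runs.

\begin{proof}[Proof of Theorem~\ref{tMetric}]
Let $\A_s$ be the family of the cells of all present pairs of scale $s$, and let $U_s$ be their union.
If $f(x)<s$, then by~\eqref{eCover} some $c\in C_s$ has $\dX{x}{c}<8s$, and $(c,s)$ is present.
So Lemma~\ref{lCells} gives
\[
\{f<s\}\subseteq U_s\subseteq\{f<\rho s\}\subseteq U_{\rho s}.
\]
For $s\le t<\rho s$ put $U_t=U_s$.
The filtration $\{U_t\}$ is then $\rho$-interleaved with the open sublevel sets of $f$.

There is a scale $s_0$ such that, for $s\le s_0$, the set $U_s$ is a disjoint union of balls around the zeros of $f$.
There is a scale $s_1>s_0$ such that, for $s\ge s_1$, it is a single ball.
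So the homology of $U_t$ changes only between these scales.

Let $N_s$ be the nerve of $\A_s$, and let $M_s$ be the nerve of the disjoint union of the families $\A_{s/\rho}$ and $\A_s$.
Set $T_{s_0}=N_{s_0}$ and $T_s=T_{s/\rho}\cup M_s$ for $s_0<s\le s_1$.
The simplices of $T_{s_0}$ get the value $0$, and those of $T_s\setminus T_{s/\rho}$ get the value $s$.

All these families are good covers.
By the Persistent Nerve Lemma, $N_s\subseteq M_s$ is a homology isomorphism, and $N_{s/\rho}\subseteq M_s$ represents the inclusion $U_{s/\rho}\subseteq U_s$.
We have $T_{s/\rho}\cap M_s=N_{s/\rho}$.
So, by induction and excision, the inclusions $N_s\subseteq M_s\subseteq T_s$ are homology isomorphisms.
Hence $T$ has the same persistence module as $\{U_t\}$, and it is an $\e$-approximation of $f$.

If two cells of pairs $(c,s)$ and $(c',s')$ are adjacent in $T$, then $s'\in\{s/\rho,s,\rho s\}$ and $\dX{c}{c'}<27s$.
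Both centers lie in $C_{s/2}$.
By packing, every vertex of $T$ has degree $O(\Gamma)$.
If moreover $(c,s)$ is quiet, then $c'=c$.
So the vertices of a run form a path in $T$ whose interior vertices have no other neighbors and lie in no triangle.
Replace each such path by a single edge, which enters together with the last vertex of the path.
At every filtration value this only removes dangling arcs, so the persistence module is unchanged.

At most $\Gamma$ vertices remain for each active pair, and at most two for each run.
This makes $\e^{-O(1)}\Gamma/m$ vertices, each of degree $O(\Gamma)$.
The $(q+1)$-skeleton has the required size and determines the homology in degrees $0,\dots,q$.
\end{proof}

Like a \v Cech complex, this construction must test whether balls of $\X$ have a common point.
The Rips-type construction of~\cite{BCOS} needs only the distances between data points.

\subsection{Tightness}

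\begin{theorem}\label{tMetricLower}
Let $d\ge2$ be an integer, let $m\le1/2$, and let $\e$ be small enough in terms of $d$.
There are a convex polyhedron $\X$ in a finite-dimensional normed space and a probability measure $\mu$ on $\X$, with finite support of doubling dimension at most $d$, such that every $\e$-approximation of $d_{\mu,m}$ in degree $0$ has at least $\frac1m\exp(\Omega(\e^{-d}))$ vertices.
\end{theorem}

Such a space is triangulable and has the good cover property, so it satisfies the hypotheses of~\cite{BCOS}.
The idea is to create one local minimum for each word of an error-correcting code.

\begin{proof}
\emph{Construction.}
Let $L$ be the largest integer such that $\eta=2^{-L-2}\ge780\e$.
Let $I=\{1,\dots,2^d\}^L$ and $N=|I|=(4\eta)^{-d}=\Omega(\e^{-d})$.
For distinct $y,y'\in I$ put $D(y,y')=2^{-i-2}$, where $i$ is the first position at which they differ.
This defines an ultrametric whose nonzero values lie in $[\eta,1/8]$.

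Let $\mathcal W$ be a maximal family of subsets of $I$ of size $N/2$ whose pairwise symmetric differences have size at least $N/4$.
The Gilbert--Varshamov argument gives
\[
|\mathcal W|\ge\binom N{N/2}\Big/\sum_{j\le N/4}\binom Nj\ge\frac{2^{N/6}}{N+1}.
\]
Equip $\R^I\times\R\times\R$ with the norm $\norm{(\xi,u,\tau)}=\max(|\xi|_\infty,\,|u|/2+|\tau|)$.
For $y\in I$ and $W\in\mathcal W$ define
\[
p_y=(D(y,\cdot)-1,\,1,\,0),\qquad \xi_W=\eta\,\mathbf 1_{I\setminus W},\qquad x_W=(\xi_W,0,0).
\]
Let $\X$ be the sum of the $\tau$-axis and the convex hull of all the points $p_y$ and $x_W$.
Fix $W_0\in\mathcal W$ and let $a^\pm=(\xi_{W_0},0,\pm1/2)$.
Direct computation gives
\[
\norm{p_y-p_{y'}}=D(y,y'),\qquad\norm{x_W-p_y}=1+\xi_W(y),\qquad\norm{x_W-a^\pm}=1/2 .
\]
Let $\mu_0$ have mass $9m/20$ at each of $a^+$ and $a^-$, and mass $m/(5N)$ at each $p_y$.
Its total mass is $11m/10$, and $f_0(x_W)^2=\frac9{10}\cdot\frac14+\frac1{10}=\frac{13}{40}$ for every $W\in\mathcal W$.

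\emph{The points $x_W$ are separated by barriers.}
Let $\X_0$ be the part of $\X$ where $u\le1/8$ and $|\tau|\le1/8$, and let $x=(\xi,u,\tau)\in\X_0$.
Then $u\ge0$, and we can write
\[
\xi=(1-u)\sum_W\pi_W\xi_W+u\bar\xi ,
\]
where $\pi$ is a probability vector and $\bar\xi\in[-1,0]^I$.
Put $g_y=\sum_{W\not\ni y}\pi_W$. Then
\[
\norm{x-a^\pm}=\frac{1+u}2\mp\tau\le\frac{11}{16},\qquad
\norm{x-p_y}\ge\xi(y)+1\ge(1-u)(1+\eta g_y)\ge\frac78 .
\]
So an optimal measure at $x$ takes $a^+$, $a^-$ and the points $p_y$ for $y$ in some set $E$ of size $N/2$.
The mean of $g_y$ over $E$ is $g=\frac1N\sum_W\pi_W|E\triangle W|$. Therefore
\[
f_0(x)^2\ge\frac9{10}\Big(\frac{(1+u)^2}4+\tau^2\Big)+\frac1{10}(1-u)^2(1+2\eta g)\ge\frac{13}{40}+\frac{u+\tau^2+\eta g}{10}.
\]

Suppose now that $x$ also lies in $F=\{f_0^2\le13/40+\eta/200\}$.
Then $u+\tau^2+\eta g\le\eta/20$.
In particular $u<1/8$ and $|\tau|<1/8$, so $F\cap\X_0$ is both open and closed in $F$.
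Furthermore $|\xi-\eta\mathbf 1_{I\setminus E}|_1\le\eta gN+2uN$, and some $W\in\mathcal W$ has $|E\triangle W|\le gN$.
For this $W$,
\[
|\xi-\xi_W|_1\le2N(\eta g+u)\le\eta N/10 .
\]
The vectors $\xi_W$ are at least $\eta N/4$ apart in the $\ell_1$ norm.
Hence the points $x_W$ lie in distinct components of $F$.
The ratio of the two squared levels is $1+\eta/65\ge1+12\e\ge e^{6\e}$.
So Lemma~\ref{lCopies} applies with $n_0=|\mathcal W|$ and gives the stated number of vertices.

\emph{Doubling dimension.}
In Lemma~\ref{lCopies}, translate the $l$th copy by $10^{l+2}$ along the $\tau$-axis, and treat the extra atom as a last copy.
Each copy has three parts $\{a^+\}$, $\{a^-\}$ and $\{p_y\}_{y\in I}$.
They have diameter at most $1/8$, and their mutual distances lie in $[1,9/8]$.
Consider a ball of radius $r$ in the support.
If it lies in one part, then it is a single point or a set of words with a common prefix.
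Fixing one more letter covers it by $2^d$ balls of radius $r/2$.
If it meets several parts of just one copy, then $r>1$ and three balls suffice.
If it meets several copies, then one ball of radius $r/2$ covers the last of them and another covers all the earlier ones.
As $2^d\ge3$, the doubling dimension is at most $d$.
\end{proof}

\section{Conclusion}

The persistence diagram of the distance to a measure can be approximated to any relative precision by a filtration of size $O(1/m)$.
The dependence on the precision is governed by the ambient space.
It is exactly $\e^{-d/2}$ in $\R^d$ for $m\le1/2$, and it is exponential in $\e^{-d+o(1)}$ when only the support is assumed to be low dimensional.

Three questions remain.
The bounds of Section~\ref{sMetric} differ by a factor $\log^2(2/\e)$ in the exponent.
For point clouds with $k<\e^{-1/2}$ our upper bound holds, but we do not determine the optimal size; the case $k=1$ is closely related to the problem of counting persistent holes in \v Cech complexes~\cite{EKK}.
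Finally, our results concern the size of the filtrations, and we have neither optimized the time needed to build them nor implemented them.

\end{document}
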